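\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Rings as irredundant unions of $n$ subrings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a ring is the irredundant union of $n$ subrings whose intersection contains no non-zero ideal. For every $n\geq 3$ we find the exact maximum of the order of such a ring. We also show that the number of such unions, up to isomorphism, is $2^{4n^{6}/729+O(n^{5})}$. The case $n=3$ was classified by Lucchini and Mar\'oti.
\end{abstract}

\maketitle

\section{Introduction}

A cover of a set is \emph{irredundant} if none of its members can be left out. Neumann \cite{N} proved that if a group has an irredundant cover by $n$ subgroups, then the index of their intersection is bounded in terms of $n$. Tomkinson \cite{T} obtained the bound $n!$. The best possible bound has been computed for some small $n$. For instance, it is $4$ for $n=3$ by Scorza's theorem \cite{S}, and it is $16$ for $n=5$ \cite{BFS}.

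For a ring one wants an ideal of small index inside the intersection. Rings and subrings in this paper are associative and need not have an identity, and ideals are two-sided. Let $n\geq3$. Extending the terminology of Lucchini and Mar\'oti \cite{LM}, we call $(R,S_1,\ldots,S_n)$ a \emph{good} $(n+1)$-tuple if the $S_i$ are subrings forming an irredundant cover of the ring $R$, and $S_1\cap\cdots\cap S_n$ contains no non-zero ideal of $R$. Tuples which differ by a ring isomorphism and a permutation of the $S_i$ are identified. Every irredundant cover of a ring by $n$ subrings is the preimage of a good tuple.

The main theorem of \cite{LM} says that there are ten good $4$-tuples, and that their rings have orders $4$, $8$ and $16$. Later work has concentrated on covers of smallest possible size, see in particular Swartz and Werner \cite{SW}. Cohen \cite{C} classified the unital rings for which this size is four, and on the way obtained the bound $2^8$ for the orders of the minimal such rings in characteristic $2$. The only explicit bound we know for general $n$ is
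$$|R|<(n!+1)^{(n!+1)^2}.$$
It is derived in \cite{C} from a lemma of Lewin \cite{L}, for covers of smallest size, by an argument that applies to all good tuples.

How large can a good tuple be, and how many are there? Put $h(k,w)=k^2w+k+2$ and
$$g(n)=\max\{h(k,w) \mid k,w\geq 1,\ k+w=n-1\},$$
where $k$ and $w$ are integers. Comparing consecutive terms shows that the maximum occurs at $k=\lfloor(2n-1)/3\rfloor$. Thus $g(n)=\frac{4}{27}n^3+O(n^2)$, and the values for $n=3,\ldots,8$ are $4$, $8$, $14$, $23$, $38$, $57$.

\begin{thm}\label{t1}
Let $n\geq3$. If a ring is the irredundant union of $n$ subrings, then their intersection contains an ideal of index at most $2^{g(n)}$. This is best possible for every $n$: there is a good $(n+1)$-tuple with $|R|=2^{g(n)}$ in which $R$ has an identity lying in every $S_i$.
\end{thm}

We do not list the good tuples for $n\geq 4$. Our second result gives the length of such a list.

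\begin{thm}\label{t2}
The number of good $(n+1)$-tuples is
$$2^{\frac{4}{729}n^6+O(n^5)}.$$
The same formula holds for the number of isomorphism classes of rings occurring in them.
\end{thm}

The proofs start from the subgroup $T$ and the products $xty$ considered in \cite[Section 3]{LM} and again in \cite{C}. For $n=3$ this subgroup is zero, while for large $n$ it makes up most of an extremal ring. We also adapt McCoy's theorem \cite{M} on finite unions of ideals, and we count endomorphisms by their values on module generators, as in Gustafson's proof \cite{G} of Schur's bound for commutative matrix algebras. Odd primes are handled by Proposition \ref{cosets}, a common strengthening of theorems of Szegedy \cite{Sz} and of Lettl and Sun \cite{LS}.

\section{Examples}

Fix integers $k,w\geq1$ with $k+w=n-1$.

\begin{example}\label{ex1}
Let $A$ be the $\mathbb F_2$-algebra with basis $e_1,e_2,v_1,\ldots,v_k$, where $e_1,e_2$ are orthogonal idempotents with sum $1$ and $v_j=e_1v_je_2$. Let $M=M_k(\mathbb F_2)$, with matrix units $E_{ij}$. Define unital homomorphisms $\varphi,\psi:A\to M$ by
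$$\varphi(e_1)=\psi(e_2)=E_{11},\qquad \varphi(v_1)=\psi(v_1)=0,$$
$$\varphi(v_j)=E_{1j},\qquad \psi(v_j)=E_{j1}\qquad(2\leq j\leq k).$$
Make $M$ an $A$-bimodule by $x\cdot X\cdot y=\varphi(x)X\psi(y)$, and let $N$ be the direct sum of $w$ copies of $M$. Let $R=A\oplus N$ be the ring in which $N$ is an ideal with $N^2=0$. Its order is $2^{h(k,w)}$.

The $w$ copies of $E_{11}$, which we call $v_{k+1},\ldots,v_{n-1}$, form a basis of $W=e_1Ne_2$. So $V=e_1Re_2$ has basis $v_1,\ldots,v_{n-1}$. Put
$$V_1=\langle v_2,\ldots,v_{n-1}\rangle,\qquad V_n=\langle v_1\rangle,$$
$$V_i=\langle v_1+v_i,v_{i+1},\ldots,v_{n-1}\rangle\qquad(1<i<n).$$
A vector outside $V_1\cup V_n$ lies in $V_i$, where $i$ is the position of its second non-zero coordinate. So the $V_i$ cover $V$. The vectors $v_2$, $v_1+v_i$ and $v_1$ show that the cover is irredundant. Hence the sets
$$S_i=\{r\in R\mid e_1re_2\in V_i\}$$
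form an irredundant cover of $R$. Their intersection is $S=\{r\mid e_1re_2=0\}$, which contains $1$.

Each $V_i$ either contains $W$ or lies in $\langle v_1\rangle+W$, and the latter space is annihilated by $N$ on both sides. Since $e_jRe_j=\langle e_j\rangle+e_jNe_j$, it follows that $V_i$ is a left $e_1Re_1$-module and a right $e_2Re_2$-module. The identity
$$e_1rr'e_2=(e_1re_1)(e_1r'e_2)+(e_1re_2)(e_2r'e_2)$$
now shows that $S_i$ is a subring.

Let $r$ belong to an ideal contained in $S$. Then $r=c_1e_1+c_2e_2+\nu$ with $c_1,c_2\in\mathbb F_2$ and $\nu\in N$. As $rv_1=c_1v_1$ and $v_1r=c_2v_1$ lie in $S$, we have $r=\nu$. Suppose that some component of $\nu$ has a non-zero $(i,j)$ entry. Choose $x,y\in A$ with $\varphi(x)=E_{1i}$ and $\psi(y)=E_{j1}$. Then $xry$ is a non-zero element of $W$, whereas $W\cap S=0$. So $r=0$ and the tuple is good.
\end{example}

For $n=3$ this is the tuple of order $16$ in \cite[Example 2.10]{LM}.

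\begin{example}\label{ex2}
In Example \ref{ex1} the space $e_2Re_1=e_2Ne_1$ has dimension $(k-1)^2w$. For a subspace $U$ of it, put $R_U=\{r\in R\mid e_2re_1\in U\}$. This is a subring, because $N^2=0$ and $e_jRe_j=\langle e_j\rangle+e_jNe_j$. It contains $A$ and $V$, so the arguments above show that $(R_U,S_1\cap R_U,\ldots,S_n\cap R_U)$ is good.
\end{example}

\section{Covers of abelian groups}

For a finite abelian group $X$ of order $\prod p^{\alpha_p}$, put
$$\ell(X)=\sum\alpha_p,\qquad f(X)=\sum\alpha_p(p-1).$$
An element is \emph{private} to a member of a cover if it lies in that member and in no other. Given subgroups $V_1,\ldots,V_n$ of $V$ and $K\subseteq\{1,\ldots,n\}$, we write $V_K=\bigcap_{j\in K}V_j$, with $V_\varnothing=V$.

Let a finite abelian group $V$ be irredundantly covered by cosets $C_1,\ldots,C_n$ of subgroups $V_1,\ldots,V_n$, where $n\geq 1$, and let $D=\bigcap V_j$. By \cite[Theorem 1.3]{LS} (see also \cite{Sz}),
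\begin{equation}\label{LS}
f(V/V_i)\leq n-1\quad\text{for all } i.
\end{equation}
Szegedy \cite{Sz} also proved that $\ell(V/D)\leq n-1$. Part (1) below contains both inequalities. The argument for part (2) is Szegedy's.

\begin{prop}\label{cosets}
In this situation the following hold.
\begin{enumerate}
\item $f(V/V_i)+\ell(V_i/D)\leq n-1$ for all $i$.
\item $\ell(V_K/D)\leq n-1-|K|$ for every proper subset $K$ of $\{1,\ldots,n\}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|V|$. We may assume that $n\geq2$, so all $V_j$ are proper. Note that (1) implies (2) for $K=\varnothing$.

We prove (2) for $K\neq\varnothing$ by downward induction on $|K|$. Let $x$ be private to some $C_i$ with $i\notin K$. The coset $x+V_K$ misses $C_j$ for all $j\in K$. So it is irredundantly covered by its intersections with the $C_j$, $j\in K'$, for some $K'\neq\varnothing$ disjoint from $K$. Since $|V_K|<|V|$, we get $\ell(V_K/V_{K\cup K'})\leq|K'|-1$. If $|K\cup K'|=n$, this is (2). Otherwise we add inequality (2) for $K\cup K'$.

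We now prove (1) for all covers of $V$, by induction first on $|V_i|$ and then on the number of $j$ with $V_i\not\subseteq V_j$. If there is no such $j$, then (1) is \eqref{LS}. Otherwise fix such a $j$. We modify the cover.

If $C_i\cap C_j=\varnothing$, put $H=V_i$, $C=C_i$ and $\epsilon=0$. Replace $C_j$ by $C_j+H$, which is still disjoint from $C$.

If $C_i\cap C_j\neq\varnothing$, let $H$ be a subgroup of prime index $p$ in $V_i$ containing $V_i\cap V_j$, and put $\epsilon=p-2$. Then $C'=C_i\cap(C_j+H)$ is a coset of $H$. Note that, in this case and in the previous one,
\begin{equation}\label{eps}
f(V/H)+\ell(H/D)=f(V/V_i)+\ell(V_i/D)+\epsilon.
\end{equation}
If $C'$ contains all private elements of $C_i$, then replacing $C_i$ by $C'$ gives an irredundant cover with the same $D$, and we are done by induction and \eqref{eps}. Otherwise replace $C_j$ by $C_j+H$, and replace $C_i$ by the $p-1$ cosets of $H$ in $C_i\setminus C'$. Let $C$ be one of these which contains a private element of $C_i$.

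In both cases $C$ has a private element in the new cover. Pass to an irredundant subcover, which must contain $C$, and let $K$ be the set of $l\neq i,j$ for which $C_l$ is kept. The subcover has at most $|K|+2+\epsilon$ members, and its subgroups intersect in $H\cap V_K$. The induction hypothesis applies to its member $C$ and gives
$$f(V/H)+\ell(H/(H\cap V_K))\leq|K|+1+\epsilon.$$
Part (2) for the original cover and the set $K\cup\{i\}$ gives $\ell((H\cap V_K)/D)\leq n-2-|K|$. Adding these inequalities and using \eqref{eps} yields (1).
\end{proof}

In the next two lemmas $V\neq 0$ is a finite abelian group which is irredundantly covered by subgroups $V_1,\ldots,V_n$ with zero intersection.

\begin{lemma}\label{supp}
If $\ell(V)=n-1$, then for every $i$ there is a $j$ with $V_i+V_j=V$.
\end{lemma}

\begin{proof}
All sets of indices in this proof omit $i$. Proposition \ref{cosets}(2) gives $\ell(V/V_K)\geq|K|$, with equality if $|K|=n-1$. Let $K$ be a minimal non-empty set for which equality holds. Take $j\in K$ and suppose that $H=V_i+V_j\neq V$.

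The group $V$ has an irredundant cover consisting of $H$ and the $V_l$, $l\in K'$, for some $K'$ omitting $i$ and $j$. Proposition \ref{cosets}(2) for this cover gives $V_{K'}\subseteq H$ and $\ell(V/V_{K'})\leq|K'|$. Hence
\begin{align*}
\ell(V/V_{K\cap K'})&\leq\ell(V/(V_K+V_{K'}))\\
&=\ell(V/V_K)+\ell(V/V_{K'})-\ell(V/V_{K\cup K'})\leq|K\cap K'|.
\end{align*}
The second term in this chain is positive, as $V_K+V_{K'}\subseteq H$. So $K\cap K'$ is a non-empty set for which equality holds. It omits $j$, against the minimality of $K$.
\end{proof}

\begin{lemma}\label{idem}
Let $e\neq0$ be an idempotent endomorphism of $V$ which leaves every $V_j$ invariant. Then $eV$ is the union of those $eV_j$ which differ from $eV$. In particular $\ell(eV)\geq2$. Moreover $eV_i\neq0$ for all $i$.
\end{lemma}

\begin{proof}
Let $i$ be any index with $eV_i\neq eV$; one exists because $\bigcap V_j=0$. Let $x$ be private to $V_i$. Given $y\in eV$, choose $j$ with $y+(1-e)x\in V_j$. Then $y\in eV_j$ and $(1-e)x\in V_j$. If $eV_j=eV$, then $x\in V_j$, so $j=i$, a contradiction. This proves the first assertion. If $eV_i=0$, then $x=(1-e)x$. So $j=i$ for every $y$, and $eV=0$, which is false.
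\end{proof}

\section{Reductions}

From now on $(R,S_1,\ldots,S_n)$ is a good tuple and $S=\bigcap S_i$. The additive group $V=R/S$ is finite by Neumann's theorem. It is irredundantly covered by the subgroups $V_i=S_i/S$, which have zero intersection.

For $s\in S$ let $\lambda(s)$ and $\rho(s)$ be the endomorphisms of $V$ induced by left and right multiplication. Let $L$ and $L'$ be the unital subrings of $\mathrm{End}(V)$ generated by $\lambda(S)$ and $\rho(S)$, and let $J$ and $J'$ be their Jacobson radicals. The rings $L$ and $L'$ centralize each other and leave every $V_i$ invariant.

Let $B$ be the group of all biadditive maps $\beta:V\times V\to V$ such that $\beta(x,\cdot)\in J$ and $\beta(\cdot,x)\in J'$ for all $x\in V$. Such a map is $L$-linear in the first variable and $L'$-linear in the second. It takes its values in $JV\cap J'V$, and it sends $V_i\times V$ and $V\times V_i$ into $V_i$.

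Put $T=\ker\lambda\cap\ker\rho=\{t\in S\mid tR+Rt\subseteq S\}$. For $t\in T$ the formula
$$\beta_t(x+S,y+S)=xty+S$$
defines a biadditive map, with $\beta_t(x+S,\cdot)=\lambda(xt)$ and $\beta_t(\cdot,y+S)=\rho(ty)$.

\begin{prop}\label{red}
The map $t\mapsto\beta_t$ embeds $T$ in $B$. Consequently
$$|R|\leq|V|\,|L|\,|L'|\,|B|.$$
\end{prop}

\begin{proof}
If $\beta_t=0$, then the ideal generated by $t$ lies in $S$, so $t=0$. Also $S/T$ embeds in $L\oplus L'$. It remains to show that $\beta_t\in B$.

Call a subgroup of $V$ invariant if it is invariant under $L$ and $L'$. For invariant $X$ and $Y$ let $X*Y$ be the subgroup generated by all $\beta_t(x,y)$ with $t\in T$, $x\in X$, $y\in Y$. It is an invariant subgroup of $X\cap Y$. The operation $*$ is associative and distributes over sums. The powers of $V$ therefore decrease to some $X$ with $X*X=X$. We claim that $X=0$. This is an analogue of McCoy's theorem \cite{M}.

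Suppose that $X\not\subseteq V_i$. Let $Y$ be maximal among the invariant subgroups which contain $V_i$ but not $X$. If $Z_1,Z_2$ are invariant and not contained in $Y$, then
$$X=X*X\subseteq(Z_1+Y)*(Z_2+Y)\subseteq(Z_1\cap Z_2)+Y,$$
so $Z_1\cap Z_2\not\subseteq Y$. Hence some $z\notin Y$ lies in every $V_j$ not contained in $Y$. Let $x$ be private to $V_i$. Then $x+z\notin Y$, so $x+z$ lies in some $V_j\not\subseteq Y$. This gives $x\in V_j$ with $j\neq i$, a contradiction. The claim follows.

The maps $\lambda(xt)$ with $x\in R$, $t\in T$ span a left ideal $I$ of $L$, and $IY=V*Y$ for invariant $Y$. By the claim $I$ is nilpotent, so $I\subseteq J$. In the same way $\rho(ty)\in J'$ for all $t\in T$, $y\in R$.
\end{proof}

By Proposition \ref{red} and Example \ref{ex1}, Theorem \ref{t1} will follow from the inequality
\begin{equation}\label{main}
|V|\,|L|\,|L'|\,|B|\leq2^{g(n)}.
\end{equation}

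\section{Primary components}

Every prime dividing the left-hand side of \eqref{main} divides $|V|$. Fix such a prime $p$. In this section $V,V_i,L,L',J,J',B$ stand for the $p$-components of these groups. Put
$$d=\ell(V),\qquad E=d+\ell(L)+\ell(L')+\ell(B).$$
Let $a$ be the least integer such that every $V/V_i$ can be generated by $a$ elements over $L$. Define $b$ in the same way for $L'$. Then $1\leq a,b\leq d$. Each statement below has a mirror image, obtained by passing to the opposite ring, in which $L,J,a$ are interchanged with $L',J',b$.

\begin{lemma}\label{hom}
For every subgroup $Y$ of $V$ we have $\ell(\{\phi\in L\mid\phi V\subseteq Y\})\leq b\,\ell(Y)$. Moreover $\ell(B)\leq ab\,\ell(JV)$.
\end{lemma}

\begin{proof}
Put $Y_j=Y\cap V_1\cap\cdots\cap V_j$ and $H_j=\{\phi\in L\mid\phi V\subseteq Y_j\}$, so $Y_0=Y$ and $H_n=0$. An element $\phi\in H_{j-1}$ induces an $L'$-endomorphism of $V/V_j$, which vanishes exactly when $\phi\in H_j$. This endomorphism is determined by its values on $b$ generators, and these lie in $(Y_{j-1}+V_j)/V_j\cong Y_{j-1}/Y_j$. Thus $\ell(H_{j-1}/H_j)\leq b\,\ell(Y_{j-1}/Y_j)$. Now sum over $j$.

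An element of $B$ induces a biadditive map on $V/V_j$. This is determined by its values on $ab$ pairs, each consisting of an $L$-generator and an $L'$-generator. So the same argument with $Y=JV$ bounds $\ell(B)$.
\end{proof}

Let $a_0$ be the least number of generators of $V$ over $L$. Lemma \ref{idem}, applied to the projection onto the $p$-component, shows that $V$ is a union of proper submodules. So $a_0\geq\max\{a,2\}$.

The least number of generators of a finite $L$-module $X$ is the maximum of the corresponding numbers for the modules $X/PX$, where $P$ runs over the maximal ideals of $L$. We call $P$ \emph{critical} if $V/PV$ needs $a_0$ generators. Thus critical ideals exist.

\begin{lemma}\label{top}
Let $P$ be critical and put $y=\ell(PV)+\ell(L/P)-1$. Then
$$\ell(L)\leq1+by,\qquad\ell(B)\leq aby,\qquad 0\leq y\leq d-a_0.$$
The last inequality is strict if $|L/P|>p$.
\end{lemma}

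\begin{proof}
Lemma \ref{hom} gives $\ell(P)\leq b\,\ell(PV)$ and $\ell(B)\leq ab\,\ell(PV)$, whence the first two inequalities. Let $L/P\cong M_r(\mathbb F_{p^s})$. Then $V/PV$ is a sum of $t$ simple modules of order $p^{rs}$, where $\lceil t/r\rceil=a_0$. So $t\geq(a_0-1)r+1$ and
$$d-y=trs-r^2s+1\geq(a_0-2)r^2s+rs+1\geq a_0+rs-1.\qedhere$$
\end{proof}

For $b\leq a\leq m$ put
\begin{equation}\label{phi}
\begin{split}
\Phi(m)&=b(m-a)+a(m-b)+ab(m-a)\\
&=a(a+2)(m-a)-(a-b)\big((a+1)(m-a)-a\big).
\end{split}
\end{equation}
If $a<m$, the last bracket is positive. If $a=m$, then $\Phi(m)=m(m-b)\leq m^2-1$. Hence
\begin{equation}\label{phi2}
\Phi(m)\leq u(u+2)(m-u),\quad\text{where } u=\min\{a,m-1\}.
\end{equation}

\begin{prop}\label{prim}
Either $E\leq4(d-1)$, or
$$E\leq(u+1)^2(d-u)+u+2$$
for some integer $u$ with $2\leq u<d$ and $u\leq\max\{a,b\}$.
\end{prop}

\begin{proof}
By symmetry assume that $a\geq b$. Lemma \ref{top} and its mirror image give $E\leq d+2+by+az+aby$, where $y\leq d-\max\{a,2\}$ and $z\leq d-\max\{b,2\}$. If $a=1$ or $d=2$, this yields $E\leq4(d-1)$. Otherwise use $E\leq d+2+\Phi(d)$ and \eqref{phi2}.
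\end{proof}

\section{Proof of Theorem \ref{t1}}

We return to the full groups and prove \eqref{main}. Write $d_p,E_p,a_p,b_p$ for the numbers of Section 5, and put $\delta=n-1-\ell(V)$. Proposition \ref{cosets}(1) says that $f(V/V_i)-\ell(V/V_i)\leq\delta$ for all $i$. In particular $\delta\geq0$. Since some $|V/V_i|$ is divisible by $p^{\max\{a_p,b_p\}}$, we get
\begin{equation}\label{delta}
(p-2)\max\{a_p,b_p\}\leq\delta\quad\text{for every prime $p$ dividing $|V|$}.
\end{equation}

\begin{prop}
If $\delta\geq1$, then \eqref{main} holds with strict inequality.
\end{prop}

\begin{proof}
We claim that for each $p$ dividing $|V|$ there is an integer $w_p$ with $1\leq w_p<d_p$ and
\begin{equation}\label{claim}
E_p\log_2p<h(k_p,w_p),\quad\text{where } k_p=\delta+d_p-w_p.
\end{equation}
We drop the subscripts and follow the two alternatives of Proposition \ref{prim}.

Suppose that $E\leq4(d-1)$. If $p\neq3$, take $w=d-1$. Then $k\geq\max\{2,p-1\}$ by \eqref{delta}, so $4\log_2p\leq k^2$, which suffices. Let $p=3$ and note that $4\log_23<6.4$. If $d=2$, take $w=1$, so that $h(k,w)\geq8$. If $d\geq3$, take $w=d-2$. Then $k\geq3$ and $6.4(w+1)<9w+5\leq h(k,w)$.

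In the second alternative take $w=d-u$, so $k=\delta+u$. For $p=2$ the claim follows from $k\geq u+1$. For odd $p$ we have $k\geq(p-1)u$ by \eqref{delta}, and $\log_2p<\frac45(p-1)\leq\frac25(p-1)^2$. Since $u+1\leq\frac32u$ and $u+2\leq2u$, we obtain
$$E\log_2p<\tfrac9{10}k^2w+\tfrac85k<k^2w+k+2,$$
the last step because $k^2-6k+20>0$. This proves \eqref{claim}.

Put $w=\sum w_p$ and $k=n-1-w=\delta+\sum(d_p-w_p)$. If only one prime divides $|V|$, then \eqref{claim} is what we need. Otherwise $k\geq k_p+1$ for every $p$, and
$$\sum_pE_p\log_2p<\sum_p(k_p+1)^2w_p\leq k^2w<g(n).\qedhere$$
\end{proof}

For the rest of this section let $\delta=0$. By \eqref{delta}, $V$ is a $2$-group, so the notation of Section 5 applies to the full groups. Put $m=n-2=d-1$. We call $L$ \emph{regular} if
$$a\leq m,\qquad\ell(L)\leq1+b(m-a),\qquad\ell(B)\leq ab(m-a).$$
Regularity of $L'$ is defined by the mirror image of these conditions.

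\begin{lemma}\label{irreg}
If $L$ is not regular, then $2\leq a\leq m-2$ and
$$\ell(L)\leq1+b(m-a)+b,\qquad\ell(B)\leq ab(m-a)-b(a-1).$$
If moreover $m=4$, then $\ell(L)\leq2+b(m-a)$.
\end{lemma}

\begin{proof}
By Lemma \ref{top} we have $a=a_0\geq2$, every critical ideal has index $2$, and the first bound on $\ell(L)$ holds. Choose $i$ and a maximal ideal $P$ such that $V/(V_i+PV)$ needs $a$ generators. Then $P$ is critical. Both $V/PV$ and $V/(V_i+PV)$ have order $2^a$, so $V_i\subseteq PV$ and $\ell(PV)=m-a+1$. On the other hand $V_i\not\subseteq JV$, by Lemma \ref{supp} and Nakayama's lemma. Thus $PV\neq JV$.

Lifting a central idempotent of $L/J$, we find an idempotent $e\in L$ with $P=(1-e)L+J$. Then $e\neq0,1$ and $PV=(1-e)V\oplus eJV$. By Lemma \ref{idem}, $\ell((1-e)V)\geq2$ and $0\neq eV_i\subseteq eJV$. Hence
$$1\leq\ell(eJV)\leq m-a-1,$$
and so $a\leq m-2$.

If $\ell(JV)\leq m-a-1$, then the bound on $\ell(B)$ follows from Lemma \ref{hom}. Otherwise $\ell(JV)=m-a$ and $|PV:JV|=2$. Take $x_1,\ldots,x_a\in eV$ forming a basis modulo $PV$, and take $v\in(1-e)V\setminus JV$. By Nakayama's lemma, $x_1+v,x_2,\ldots,x_a$ generate $V$ over $L$. So $\beta\in B$ is determined by the elements $\beta(x_1+v,\cdot),\beta(x_2,\cdot),\ldots,\beta(x_a,\cdot)$ of $L$. The first has its image in $JV$, and the others have their images in $eJV$. Lemma \ref{hom} gives
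$$\ell(B)\leq b(m-a)+(a-1)b(m-a-1),$$
as required.

Finally let $m=4$. Then $\ell(PV)=3$, so $(1-e)V$ has order $4$. By Lemma \ref{idem} it is a Klein four group whose three subgroups of order $2$ all have the form $(1-e)V_j$. An endomorphism preserving these three subgroups is $0$ or $1$. So $(1-e)L(1-e)$ has order $2$, and it maps onto $P/J$. Therefore $\ell(L/J)\leq2$, while $\ell(J)\leq b\,\ell(JV)\leq b(m-a)$.
\end{proof}

\begin{prop}
If $\delta=0$, then \eqref{main} holds.
\end{prop}

\begin{proof}
Put
$$\Sigma=\ell(L)+\ell(L')+\ell(B)-2,\qquad\mu=\max_{0\leq u<m}u(u+2)(m-u).$$
As $h(u+1,m-u)=u(u+2)(m-u)+m+3$, we have $g(n)=\mu+d+2$. So we must show that $\Sigma\leq\mu$.

By symmetry we may assume that $a\geq b$, and that if $a=b$ and one of $L,L'$ is regular, then $L'$ is regular. Whether or not $L$ is regular, we have $a\leq m$ and
$$\ell(L)+\ell(B)\leq1+b(m-a)+ab(m-a),$$
by Lemma \ref{irreg}. If $L'$ is regular, then $\Sigma\leq\Phi(m)\leq\mu$ by \eqref{phi2}.

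Suppose that $L'$ is not regular. Then $2\leq b\leq m-2$. Put $\eta=1$ if $m=4$ and $\eta=a$ if $m\geq5$. The mirror image of Lemma \ref{irreg} gives $\Sigma\leq\Phi(m)+\eta$. Taking $u=m-1$ and $u=m-2$ shows that $\mu\geq m^2-1$ and $\mu\geq2m(m-2)$. There are three cases.

If $a=m$, then $\Sigma\leq m(m-b)+m\leq m^2-m\leq\mu$.

If $b<a<m$, then $\Phi(m)\leq\mu-((a+1)(m-a)-a)$ by \eqref{phi}. This suffices if $m=4$ or $a\leq m-2$. Otherwise $a=m-1$ and $m\geq5$, and
$$\Sigma\leq\Phi(m)+a=m^2-1+b\leq m^2+m-3\leq2m(m-2).$$

If $a=b$, then neither ring is regular, and Lemma \ref{irreg} gives $\Sigma\leq\Phi(m)+2\eta-a(a-1)$. This suffices if $m=4$ or $a\geq3$. Otherwise $a=2$ and $m\geq5$, and $\Sigma\leq8(m-2)+2\leq2m(m-2)$.
\end{proof}

Inequality \eqref{main}, and with it Theorem \ref{t1}, is now established.

\section{Proof of Theorem \ref{t2}}

We begin with the lower bound.

\begin{prop}
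There are at least $2^{4n^6/729-O(n^5)}$ good $(n+1)$-tuples.
\end{prop}

\begin{proof}
Take $k=\lfloor(2n-1)/3\rfloor$ in Example \ref{ex2}. Then $e_2Re_1$ has dimension $q=\frac4{27}n^3+O(n^2)$, so it has at least $2^{\lfloor q^2/4\rfloor}$ subspaces $U$.

Identify $R_U/(S\cap R_U)$ with $V=e_1Re_2$. An element $s\in S\cap R_U$ acts on the left of $V$ as $e_1se_1$ and on the right as $e_2se_2$. Multiplying by $v_1,\ldots,v_k$ shows that $e_1Re_1$ and $e_2Re_2$ act faithfully. So the subgroup $T$ of $R_U$ is $U$. An isomorphism between the tuples of $R_U$ and $R_{U'}$ therefore induces an element of $GL(V)$ which carries $\{\beta_t\mid t\in U\}$ to $\{\beta_t\mid t\in U'\}$. By Proposition \ref{red} applied to $R$, the map $t\mapsto\beta_t$ is injective on $e_2Re_1$. Hence each tuple arises from at most $|GL(V)|\leq2^{n^2}$ subspaces.
\end{proof}

The following estimate is standard.

\begin{lemma}\label{sub}
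An abelian group of order at most $2^g$ has at most $2^{g^2/4+3g}$ subgroups.
\end{lemma}

\begin{proof}
An abelian group of order $p^j$ is generated by a proportion at least $\prod_{i\geq1}(1-p^{-i})>\frac14$ of its $j$-tuples. So an abelian group of order $p^s>1$ has at most $4p^{j(s-j)}$ subgroups of order $p^j$, and at most $4(s+1)p^{s^2/4}\leq8^sp^{s^2/4}$ subgroups in all. Multiply over the primary components.
\end{proof}

\begin{prop}\label{upper}
There are at most $2^{4n^6/729+O(n^5)}$ good $(n+1)$-tuples.
\end{prop}

\begin{proof}
We encode a good tuple in three steps.

By Proposition \ref{cosets}, $\ell(V)<n$, every prime divisor $p$ of $|V|$ is at most $n$, and $b_p\log_2p\leq b_p(p-1)<n$. So $|V|\leq n^n$. Lemma \ref{hom} gives $\log_2|L|\leq\sum_pb_pd_p\log_2p\leq n^2$, and likewise for $L'$. In particular $|R:T|\leq2^{O(n^2)}$. Choose $x_1,\ldots,x_{n-1}\in R$ whose images $\bar x_i$ generate the group $V$. First we record $V$, the $V_i$, the $\bar x_i$, the rings $L,L'$, and the number $|R:T|$. Each $V_i$ has at most $n$ generators, and $L,L'$ have at most $n^2$ additive generators, taken from a set $\mathrm{End}(V)$ of size at most $n^{n^2}$. So there are at most $2^{O(n^4\log n)}$ possibilities. These data determine $B$.

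Secondly we record the subgroup $\{\beta_t\mid t\in T\}$ of $B$. By \eqref{main} and Lemma \ref{sub} there are at most $2^{4n^6/729+O(n^5)}$ possibilities.

For the third step let $x_0$ be a formal identity element, and define
$$\theta(r)=(x_irx_j+S)_{0\leq i,j<n}\in V^{n\times n}\qquad(r\in R).$$
If $\theta(r)=0$, then the ideal generated by $r$ lies in $S$. So $\theta$ is an additive embedding. Also $r\in S_i$ if and only if $\theta(r)_{00}\in V_i$. It is therefore enough to specify, for each $r$ in an additive generating set of $R$, the element $\theta(r)$ and the map $\theta(r')\mapsto\theta(rr')$. Write $x_ir=s_i+\sum_{l=1}^{n-1}c_{il}x_l$ with $s_i\in S$ and $c_{il}\in\mathbb Z$. Then
$$\theta(rr')_{ij}=\lambda(s_i)\,\theta(r')_{0j}+\sum_{l=1}^{n-1}c_{il}\,\theta(r')_{lj}.$$
So we only need $\theta(r)$, the $\lambda(s_i)$ and the $c_{il}$.

For $r=t\in T$ these are determined by $\beta_t$. Indeed $\theta(t)_{ij}$ equals $\beta_t(\bar x_i,\bar x_j)$ for $i,j\geq1$ and is zero otherwise. We may take $c_{il}=0$, and then $\lambda(s_0)=0$ and $\lambda(s_i)=\beta_t(\bar x_i,\cdot)$ for $i\geq1$.

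Write $|R:T|=\prod p^{\alpha_p}$. Modulo $T$, the group $R$ is generated by a family containing $\alpha_p$ elements of $p$-power order for each $p$. For such an element $r$, the entries of $\theta(r)$ lie in the $p$-component of $V$, which has order at most $p^n$. Since $r$ annihilates the other primary components of $R$, we need only the restrictions of the $\lambda(s_i)$ to the $p$-component of $V$, and the $c_{il}$ modulo $p^n$. This leaves at most $p^{3n^3}$ possibilities for the data of $r$. So the third step has at most $|R:T|^{3n^3}\leq2^{O(n^5)}$ possibilities.
\end{proof}

It remains to pass from tuples to rings. A good tuple with a given ring $R$ is determined by $V$, the $V_i$, and an additive map $R\to V$. By Theorem \ref{t1}, the additive group of $R$ has at most $g(n)$ generators. The estimates in the proof of Proposition \ref{upper} then show that $R$ occurs in at most $2^{O(n^4\log n)}$ good $(n+1)$-tuples. Both assertions of Theorem \ref{t2} follow.

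\end{document}
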